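# Parity Helps Permutations Keep Up with Their Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation scheduling is the problem of replacing an $n\times n$ doubly stochastic matrix $A$ by an infinite sequence of permutation matrices whose first $t$ terms sum to approximately $tA$, for every $t$. The largest entrywise error is the *lag*. This is the matching version of the chairman assignment problem, and it underlies rate guarantees in crossbar switches. The known bounds on the lag are polynomial in $n$ or grow with the precision of $A$. We show that every $A$ has a schedule of lag $O(\log^2 n)$, and that some matrices require $\Omega(\log n)$. When the positive entries are at least inverse polynomial in $n$, the worst case is exactly $\Theta(\log n)$. The upper bound follows from a theorem on tracking any non-negative circulation by a non-decreasing family of integer circulations. Its proof combines the power-of-two and parity fixing approach of Cáceres et al. with return paths of low congestion and a gradual rerouting of cycles.

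## 1 Introduction

Permutation scheduling is the problem of finding, for a doubly stochastic matrix $A$, permutation matrices $P_1,P_2,\dots$ such that $P_1+\dots+P_t$ stays close to $tA$ at all times. We call the largest entrywise deviation the *lag*, and write $\mathsf{lag}(n)$ for the best lag that can be guaranteed for all $n\times n$ matrices. If only one row has to be served, this is the chairman assignment problem, where Tijdeman [14] showed that the error can be kept below $1$. Applying his theorem to the coefficients of a Birkhoff–von Neumann decomposition gives $\mathsf{lag}(n)\le n^2$.

The matrix problem arises in input-queued crossbar switches. There $A$ lists the rates promised to the input–output pairs, and one permutation is served per time slot. Chang, Chen and Huang [5] gave rate guarantees with lag $O(n^2)$, and Koksal, Gallager and Rohrs [8] improved such guarantees by running the switch faster. For rates that vary and are revealed online, exact tracking is possible for $n=2$ but not in general [13], and the backlog per port lies between $\Omega(n)$ and $O(n^2)$ [10]. The chairman problem has also been extended to weights [9]. General vector balancing theorems (see [3]) treat permutation matrices as vectors of length $\sqrt n$, and give bounds polynomial in $n$.

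To our knowledge, it was open whether $\mathsf{lag}(n)$ is bounded, as in Tijdeman's theorem, grows polynomially, or lies in between. In this paper we show that it lies in between, and determine it up to a logarithmic factor.

For a single value of $t$, flow integrality rounds $tA$ with error below $1$. The difficulty is that the roundings must be non-decreasing in $t$. We start by showing that this has a price.

**Theorem 1.** $\mathsf{lag}(n)=\Omega(\log n)$, *even for matrices whose entries are multiples of $1/n$.*

The proof is a short reduction to Schmidt's theorem on irregularities of distribution. For such matrices the bound is attained by repeatedly halving time intervals along Euler tours, an idea familiar from edge colouring [7] and frame scheduling [12]. In general, halving gives lag $O(1+\log(1/\alpha))$, where $\alpha$ is the smallest positive entry (Corollary 9). This can be arbitrarily large for fixed $n$, and the entries can occupy $\Theta(n^2)$ unrelated scales. Our main result removes the dependence on the entries.

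**Theorem 2.** *Every $n\times n$ doubly stochastic matrix $A$, $n\ge2$, has a schedule of lag $O(\log^2 n)$ that uses only positive entries of $A$.*

In Section 4 we prove a more general statement about circulations.

**Theorem 3.** *Let $a\ge0$ be a circulation on a directed graph with $m\ge2$ edges. There are integer circulations $Y(t)$, for real $t\ge0$, that are non-decreasing in $t$, vanish wherever $a$ does, and satisfy $Y(0)=0$ and $\|Y(t)-ta\|=O(\log^2m)$.*

Our starting point is the approach of Cáceres et al. [4] to flow decomposition with negative weights. They work through the powers of two, fix the parity at each step with a *unitary* circulation (one with values $0,\pm1$), and choose the sign of such a circulation to control a cost. We apply these steps to time intervals.

Each step now adds an error of constant size, and the number of steps is unbounded. We therefore need two more ingredients. First, we confine the errors of each scale to a forest, so that every edge is affected by only $O(\log^2m)$ scales. Second, these forests are traversed in both directions, whereas a schedule can only add directed cycles. We add a directed cycle and let the faster scales make up the difference gradually, timed so that these corrections do not pile up.

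In Section 5 we derive Theorem 2 and a version for source-to-sink paths.

## 2 Preliminaries

Graphs are directed and may have parallel edges, but no loops. Paths, cycles, forests and components ignore directions unless we say otherwise. Isolated vertices count as components. We identify a traversed path or cycle with the vector that is $+1$ on its forward edges and $-1$ on its backward edges.

A *circulation* is a real function on the edges, possibly with negative values, whose inflow equals its outflow at every vertex. Inequalities between vectors or matrices are entrywise, $\|\cdot\|$ is the largest absolute value of an entry, and $\log$ is to base $2$. The *line sums* of a matrix are its row and column sums.

**Definition 4.** A *schedule* for $A$ is a sequence of permutation matrices $P_1,P_2,\dots$. Its *lag* is $\sup_t\|P_1+\dots+P_t-tA\|$.

We use the following standard facts.

**Lemma 5** (see [15]).

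1. *A non-negative circulation on $m$ edges is a non-negative combination of at most $m$ directed cycles. If it is integral, it is a sum of directed cycles.*
2. *A doubly stochastic $n\times n$ matrix is a convex combination of at most $n^2$ permutation matrices.*
3. *A circulation $z$ is a convex combination of integer circulations $y$ with $\lfloor z\rfloor\le y\le\lceil z\rceil$. The same holds for a matrix with integer line sums, with these sums preserved.*

The next lemma is the parity fixing step of [4], stated so that it also applies to matrices.

**Lemma 6** ([4]). *Let $X\ge0$ be an integer function on the edges whose inflow minus outflow is even at every vertex. There is a unitary circulation $U$ with $U\equiv X\pmod 2$. Both $(X+U)/2$ and $(X-U)/2$ are integral and lie between $0$ and $\lceil X/2\rceil$.*

*Proof.* Every vertex meets an even number of edges on which $X$ is odd. These edges therefore split into edge-disjoint cycles. Let $U$ be their sum, each traversed in either direction. Wherever $U\ne0$, the value of $X$ is odd and so at least $1$. ∎

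## 3 Halving is optimal for large entries

### 3.1 Prefixes hinder every schedule

We use the following theorem of Schmidt.

**Lemma 7** ([11]). *There is a constant $c>0$ such that for any $n$ points in $[0,1]^2$, some box $[0,u]\times[0,v]$ contains a number of points that differs from $nuv$ by at least $c\log n$.*

**Theorem 1 (restated).** $\mathsf{lag}(n)=\Omega(\log n)$, *even for matrices whose entries are multiples of $1/n$.*

*Proof.* Define
$$A_{n,j}=\frac1n\quad(1\le j\le n),\qquad A_{i,i}=\frac{n-i}{n},\quad A_{i,i+1}=\frac in\quad(1\le i<n),$$
with all other entries $0$. This matrix is doubly stochastic. A permutation inside its support is determined by the column $j$ used in the last row: rows $i<j$ use column $i$, and rows $j\le i<n$ use column $i+1$. In particular, it uses the entry $(i,i+1)$ exactly when $j\le i$.

Consider a schedule of finite lag $C$. Each zero entry is used at most $C$ times, so from some time on all permutations lie inside the support. Let $j_1,\dots,j_n$ describe $n$ consecutive permutations after that time. For all $0\le t,i\le n$,
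$$\big|\,|\{s\le t: j_s\le i\}|-ti/n\,\big|\le2C .$$
Take the points $(s/n,\,j_s/n)$. A box $[0,u]\times[0,v]$ contains exactly the points counted above for $t=\lfloor un\rfloor$ and $i=\lfloor vn\rfloor$, and $|ti/n-nuv|\le2$. Lemma 7 gives $2C+2\ge c\log n$. ∎

### 3.2 Filling in a coarse schedule

**Lemma 8.** *Let $h\ge0$ be an integer. For every non-negative multiple $t$ of $2^h$, let $S(t)$ be an integer matrix with line sums $t$ and $\|S(t)-tA\|\le C$. Suppose that $S(0)=0$ and that $S$ is non-decreasing. Then $A$ has a schedule of lag at most $C+h/2$ that uses only entries on which $S$ increases.*

*Proof.* For $h=0$, consecutive differences are permutation matrices. For $h\ge1$, let $X=S(t+2^h)-S(t)$, viewed on the edges from rows to columns. Its line sums are even, so Lemma 6 gives a matrix $U$ with line sums $0$. Set
$$S(t+2^{h-1})=S(t)+(X+U)/2 .$$
This matrix is integral, has the right line sums, and lies between its two neighbours. Its error is the average of their errors plus $U/2$. Now apply induction with $h-1$ and $C+1/2$. ∎

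**Corollary 9.** *If the smallest positive entry of $A$ is $\alpha$, then $A$ has a schedule of lag at most $1+\frac12\lceil\log(1/\alpha)\rceil$.*

*Proof.* Let $h=\lceil\log(1/\alpha)\rceil$, and round $tA$ by Lemma 5 at the multiples of $2^h$. Every positive entry grows by at least $1$ between these times, so the roundings are non-decreasing. Apply Lemma 8. ∎

Together with Theorem 1, this gives $\Theta(\log n)$ for the matrices with $\alpha\ge n^{-k}$, for each fixed $k\ge1$.

## 4 Parity helps track circulations

In this section we prove Theorem 3. We group the edges into classes by their rate, and process the classes from slowest to fastest. Each class is scheduled by halving, and passes a slightly modified target on to the faster classes.

### 4.1 Return paths of low congestion

We first find the routes along which errors will be sent. The *cycle rank* of a graph is the number of edges outside a maximal forest.

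**Lemma 10.** *Let a graph have at most $m$ edges, $m\ge2$, and cycle rank $r\ge1$. If its edges have positive lengths of total at most $W$, then it has a cycle of length at most $2\lceil\log m\rceil\,W/r$.*

*Proof.* Call a path or cycle a *thread* if its inner vertices have degree $2$. Repeatedly delete edges with an end of degree $1$, and threads of length more than $W/r$. Fewer than $r$ threads are deleted. Each lowers the cycle rank by at most $1$, and the other deletions preserve it. So a cycle survives.

If a remaining component is a cycle, it is a thread and we are done. Otherwise, suppress the vertices of degree $2$ in a component that has edges. The result has minimum degree at least $3$ and at most $m$ vertices, and its edges have length at most $W/r$. If all its cycles had more than $2k$ edges, for $k=\lceil\log m\rceil$, then a ball of radius $k$ would have at least $3\cdot2^k-2>m$ vertices. ∎

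Given an ordering $e_1,e_2,\dots$ of the edges, call $e_j$ *closing* if its ends are joined by a path of later edges. Such a path is a *return path* for $e_j$.

The next lemma resembles the decongestion lemma of Freedman and Hastings [6], except that the ordering is prescribed. Its proof combines a girth argument, as in the analysis of greedy online Steiner forest [2], with exponential edge lengths, as in online routing [1].

**Lemma 11.** *For every ordering of at most $m$ edges, one can choose a return path $R_j$ for each closing edge $e_j$ so that every edge lies on $O(\log^2m)$ of the chosen paths.*

*Proof.* First fix positive lengths of total $W$, and let $d_j$ be the length of a shortest return path for $e_j$. The earliest edge of any cycle is closing, so the non-closing edges form a forest $F$. By downward induction on $j$, the ends of every edge $e_j$ are connected in $F$.

Add to $F$ the $r$ closing edges with the largest values $d_j$. The resulting graph has cycle rank $r$. The earliest edge of each of its cycles is one of the added edges, and the rest of the cycle is a return path for it. By Lemma 10, the $r$-th largest $d_j$ is at most $2\lceil\log m\rceil W/r$. Hence
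$$\sum_jd_j\le gW,\qquad\text{where } g=2\lceil\log m\rceil(1+\ln m).$$

Now choose the paths to minimise $W=\sum_e2^{\kappa(e)}$, where $\kappa(e)$ is the number of chosen paths through $e$. Use the lengths $\ell(e)=2^{\kappa(e)}$. Removing $R_j$ lowers $W$ by $\ell(R_j)/2$, and then inserting a shortest return path raises it by at most $d_j$. By minimality, $\ell(R_j)\le2d_j$. Summing over $j$ gives
$$\sum_e\kappa(e)\,\ell(e)\le2gW .$$
The distribution $\ell/W$ has entropy at most $\log m$, and this entropy equals $\log W-\sum_e\kappa(e)\ell(e)/W$. So every edge has $\kappa(e)\le\log W\le2g+\log m$. ∎

### 4.2 Classes, forests and directed cycles

Let $Q$ be the least power of two with $Q\ge16m$, and let $B=Q^5$.

**Definition 12.** A circulation is *separated* if it is a combination $\sum_j\alpha_jC_j$ of at most $m$ directed cycles, where $\alpha_j>0$ and all the integers $\lfloor\log_B\alpha_j\rfloor$ have the same parity.

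By Lemma 5, every non-negative circulation is the sum of two separated ones. We can track the two separately and add the results. So from now on, $a$ is separated and non-zero, and we delete the edges where it vanishes.

Let $p_1<\dots<p_L$ be the distinct values of $\lfloor\log_B\alpha_j\rfloor$, and put $\beta_i=B^{p_i}$. The cycles with value $p_i$ form *class $i$*. We use the following notation.

- $G_i$ is the spanning subgraph formed by the cycles of classes $i,\dots,L$. In particular, $G_{L+1}$ has no edges.
- $E_i$ is the set of edges of $G_i$ that are not in $G_{i+1}$.
- $\mathcal C_i$ is the space of circulations supported on $G_i$.

Every component of $G_i$ is strongly connected, and
$$L\le m,\qquad \beta_{i+1}\ge B^2\beta_i,\qquad \beta_i\le a(e)\le mB\beta_i\quad(e\in E_i).\tag{1}$$

**Lemma 13.** *There are forests $H_i\subseteq G_{i+1}$ such that the edge sets $W_i=E_i\cup H_i$ satisfy the following.*

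1. *For every $z\in\mathcal C_i$, exactly one circulation $\pi_iz$ is supported on $W_i$ and agrees with $z$ on $E_i$.*
2. *Every edge lies in at most $\mu$ of the sets $W_i$, where $\mu=O(\log^2m)$.*

*Proof.* Order the edges with $E_1$ first, then $E_2$, and so on, and apply Lemma 11. Consider the edges of $G_{i+1}$ that lie on return paths of edges in $E_i$, and let $H_i$ be a maximal forest among them. This gives the second property.

Let $z\in\mathcal C_i$. The earliest edge $e_j$ of its support lies on a cycle of the support, so it is closing. If $e_j\in E_i$, subtract the multiple of the cycle formed by $e_j$ and $R_j$ that cancels $e_j$. Repeat until the values on $E_i$ vanish.

The sum of the subtracted circulations agrees with $z$ on $E_i$. Each edge of $G_{i+1}\setminus H_i$ in its support forms a cycle with $H_i$, so its value can be rerouted through $H_i$. Uniqueness holds because a forest supports no non-zero circulation. ∎

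The map $\pi_i$ is linear, and $z-\pi_iz\in\mathcal C_{i+1}$. Regard $H_i$ as a spanning forest and root each of its trees. Let $\mathrm{In}(v)$ and $\mathrm{Out}(v)$ be the sets of edges of $E_i$ whose head, respectively tail, lies in the subtree of $v$. By conservation, the value of $\pi_iz$ on the edge from $v$ to its parent is
$$\pm\big(z(\mathrm{In}(v))-z(\mathrm{Out}(v))\big),\tag{2}$$
where $z(S)$ denotes the sum of $z$ over $S$.

We will round the two terms of (2) separately, in an auxiliary graph $D_i$. It has vertices $v^-$ and $v^+$ for each vertex $v$, and one vertex for each component $K$ of $G_{i+1}$. Its edges are:

- $(u^+,v^-)$ for each $(u,v)\in E_i$, which we identify with $(u,v)$;
- $(v^-,p^-)$ and $(p^+,v^+)$ whenever $p$ is the parent of $v$;
- $(r^-,K)$ and $(K,r^+)$ for each root $r$, where $K$ is the component containing $r$.

A circulation $y$ on $D_i$ is determined by its values on $E_i$. Indeed, the edge leaving $v^-$ carries $y(\mathrm{In}(v))$, and the edge entering $v^+$ carries $y(\mathrm{Out}(v))$. Conservation at the vertices $K$ says that these values are balanced at every component of $G_{i+1}$. Equivalently, they are the restriction to $E_i$ of some $z\in\mathcal C_i$.

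Thus $\Lambda_iy=\pi_iz$ defines a linear bijection from the circulations on $D_i$ to the circulations supported on $W_i$. By (2),
$$\|\Lambda_iy\|\le2\|y\|.\tag{3}$$

If $\gamma$ is a directed cycle of $D_i$, then $\Lambda_i\gamma$ may be negative on $H_i$. The next lemma connects it to a directed cycle of the original graph, one class at a time.

**Lemma 14.** *For every directed cycle $\gamma$ of $D_i$ there are unitary circulations $c^{(i)},\dots,c^{(L)}$ such that:*

1. *$c^{(i)}=\Lambda_i\gamma$, and $c^{(L)}$ is a directed cycle;*
2. *$c^{(k)}$ is supported on $W_i\cup\dots\cup W_k$;*
3. *$c^{(k+1)}-c^{(k)}\in\mathcal C_{k+1}$ for $i\le k<L$.*

*Proof.* Call a directed path in $G_k$ *tidy* if, for every $l>k$, its edges in any one component of $G_l$ form a subpath, possibly empty. Any ordered pair of vertices in a component of $G_k$ is joined by a tidy path. This follows by downward induction on $k$: contract the components of $G_{k+1}$, take a simple directed path, and cross each component that it visits by a tidy path.

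The cycle $\gamma$ passes through each vertex $K$ at most once. Join its consecutive edges from $E_i$ by tidy paths in $G_{i+1}$. This gives a directed cycle $c$ in $G_i$ that agrees with $\gamma$ on $E_i$. For each $k\ge i$, the edges of $c$ in any component of $G_{k+1}$ form a single path.

Fix $k$. Starting from $c$, successively subtract the image of the current circulation under $\pi_i,\pi_{i+1},\dots,\pi_k$. The sum $c'$ of these images is supported on $W_i\cup\dots\cup W_k$, and $c-c'\in\mathcal C_{k+1}$.

Suppose that $c$ crosses a component of $G_{k+1}$ from $v$ to $u\ne v$. On the edges of that component, $c'$ is also a unit flow from $v$ to $u$, possibly with negative values. Hence $v$ and $u$ are joined there by a path in $H_i\cup\dots\cup H_k$. Replace the path of $c$ by this path in every such component, and call the result $c^{(k)}$.

Then $c^{(k)}$ is unitary, has the required support, and agrees with $c$ on $E_i\cup\dots\cup E_k$. This gives the second and third properties, and $c^{(L)}=c$. The uniqueness in Lemma 13 gives $c^{(i)}=\Lambda_i\gamma$. ∎

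### 4.3 The construction

Let $h=7\log Q$. Class $i$ uses three time units,
$$T_i=\frac2{\beta_i},\qquad\sigma_i=\frac{T_i}{2^h},\qquad\delta_i=\frac{\sigma_i}Q=\frac{2}{Q^8\beta_i}.$$
All are integer powers of two, so a smaller one divides a larger one. By (1),
$$T_{i+1}\le\delta_i/8.\tag{4}$$
A *$T_i$-interval* is an interval between consecutive multiples of $T_i$, and likewise for $\sigma_i$.

A *firing* of class $i$ consists of a directed cycle $\gamma$ of $D_i$ and a time $u$ that is an odd multiple of $\delta_i/2$. It adds the directed cycle $c^{(L)}$ from Lemma 14 to $Y$ at time $u$. The error analysis, however, is designed for $c^{(i)}$, so the faster classes must absorb the difference.

To hand this difference over slowly, define
$$c[s]=c^{(L)}+\sum_{k=i}^{L-1}\varphi\!\left(\frac{8s}{\delta_k}-1\right)\big(c^{(k)}-c^{(k+1)}\big)\qquad(s\ge0),$$
where $\varphi(x)=\min\{1,\max\{0,x\}\}$. During *stage $k$*, which is $\delta_k/8\le s\le\delta_k/4$, the vector $c[s]$ moves linearly from $c^{(k+1)}$ to $c^{(k)}$. By (4), the stages are disjoint and occur in the order $L-1,\dots,i$. For $s\ge\delta_i/4$ we have $c[s]=c^{(i)}$.

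Summing over the firings of class $i$ with $u\le t$, put
$$N_i(t)=\sum c^{(i)},\qquad \Delta_i(t)=\sum\big(c[t-u]-c^{(i)}\big),\qquad \Psi_i(t)=\sum\big(c^{(L)}-c[t-u]\big).$$
The function $\Psi_i$ is continuous and takes values in $\mathcal C_{i+1}$. The construction is given in Algorithm 1. The choices in lines 4 and 6 are specified in Lemma 16.

**Algorithm 1.** Tracks a separated circulation $a$.

1. $Z_1(t)\gets ta$.
2. **For** $i=1,\dots,L$:
3. &emsp;$z_i(t)\gets\Lambda_i^{-1}\pi_iZ_i(t)$.
4. &emsp;At each multiple $t$ of $T_i$, round $z_i(t)$ to an integer circulation $y_i(t)$ (Lemma 5).
5. &emsp;**Repeat** $h$ times, for all consecutive times $t<t'$ at which $y_i$ is defined:
6. &emsp;&emsp;Take $U$ for $y_i(t')-y_i(t)$ (Lemma 6), and set $y_i\big(\frac{t+t'}2\big)\gets\frac12\big(y_i(t)+y_i(t')\pm U\big)$.
7. &emsp;For each $\sigma_i$-interval $[t,t']$, split $y_i(t')-y_i(t)$ into directed cycles $\gamma_1,\gamma_2,\dots$, and fire $\gamma_r$ at time $t+(r-\frac12)\delta_i$.
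8. &emsp;$Z_{i+1}(t)\gets Z_i(t)-\pi_iZ_i(t)-\Psi_i(t)$.
9. **Return** $Y(t)$, the sum of the cycles $c^{(L)}$ over all firings up to time $t$.

We prove the next two lemmas together by induction on $i$. Each assumes that both hold for the classes before $i$, and that those classes have been processed. The first shows that the slower classes barely disturb the target of class $i$.

**Lemma 15.** *We have $Z_i(t)\in\mathcal C_i$ and $Z_i(0)=0$. On each edge of $E_i$, the function $Z_i$ is linear on every $T_i$-interval, with slope between $\beta_i/2$ and $2mB\beta_i$.*

*Proof.* The first two claims follow from line 8, and the case $i=1$ follows from (1). For $i>1$, write
$$Z_i(t)=ta-\sum_{j<i}\big(\pi_jZ_j(t)+\Psi_j(t)\big).$$
By induction and (2), each $\pi_jZ_j$ is linear on $T_j$-intervals, with slope at most $2m^2B\beta_j$ in absolute value.

Stage $k$ of a firing changes only edges of $G_{k+1}$, so only the stages $k\le i-1$ affect $E_i$. By (4), these stages begin and end at multiples of $T_i$. At any time at most one firing of class $j$ is in a stage, because these firings are at least $\delta_j$ apart. So on $E_i$, the function $\Psi_j$ is linear on $T_i$-intervals, with slope at most $16/\delta_{i-1}$ in absolute value.

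Altogether, the slope of $Z_i$ on $e\in E_i$ differs from $a(e)$ by at most
$$m\big(2m^2Q^5+8Q^8\big)\beta_{i-1}\le Q^9\beta_{i-1}\le\beta_i/2 .$$
The claim follows from (1). ∎

We now choose the roundings and the signs. At multiples of $\sigma_i$, put
$$\rho_i(t)=\Lambda_i\big(y_i(t)-z_i(t)\big),$$
and extend $\rho_i$ linearly to each $\sigma_i$-interval. Let $b_i=\rho_1+\dots+\rho_i$ and $b_0=0$.

We measure these errors with a hyperbolic cosine potential, following Spencer [16]. Fix $\lambda>0$, let $\theta=\cosh(2\lambda)$, and define
$$\Phi_{i,l}(x)=\sum_e\theta^{-n_{i,l}(e)}\cosh\big(\lambda x(e)\big),\qquad n_{i,l}(e)=(h+1)\,|\{j<i:e\in W_j\}|+l\cdot\mathbf 1[e\in W_i].$$
Here $W_{L+1}=\emptyset$. These functions are convex and non-increasing in $l$, and $\Phi_{i,h+1}=\Phi_{i+1,0}$.

Let $\xi$ be a random vector of mean zero that is supported on $W_i$ and has $\|\xi\|\le2$. Then
$$\mathbb E\,\Phi_{i,l+1}(x+\xi)\le\Phi_{i,l}(x).\tag{5}$$
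Indeed, by convexity, the expectation of $\cosh(\lambda(x(e)+\xi(e)))$ is at most the average of its values at $\xi(e)=\pm2$, which is $\theta\cosh(\lambda x(e))$.

**Lemma 16.** *Lines 4–6 can be carried out so that:*

1. *$y_i(0)=0$, and over each $\sigma_i$-interval $y_i$ increases by $0$ or $1$ on every edge;*
2. *$\Phi_{i+1,0}(b_i(t))\le m$ for all $t\ge0$.*

*Proof.* The value of $z_i$ on an edge of $D_i$ is the sum of $Z_i$ over a fixed subset of $E_i$. By Lemma 15, it is either identically $0$, or it increases over each $T_i$-interval by an amount between $1$ and $4m^2B$. So any roundings in line 4 are non-decreasing, start at $0$, and have increments at most $4m^2B+2\le2^h$. By Lemma 6, each halving keeps the increments integral and non-negative, and halves this upper bound. This proves the first property for all choices.

For the second property, we have $\Phi_{i,0}(b_{i-1}(t))\le m$ for all $t$. This holds by induction, and for $i=1$ because $b_0=0$.

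At a multiple $t$ of $T_i$, Lemma 5 gives a random rounding of $z_i(t)$ with mean $z_i(t)$. By (3) and (5), some rounding satisfies $\Phi_{i,1}(b_i(t))\le m$. We use it in line 4.

Suppose that after $l<h$ halvings, $\Phi_{i,l+1}(b_i(t))\le m$ wherever $y_i$ is defined. Let $t<t'$ be consecutive such times. Both $z_i$ and $b_{i-1}$ are linear on $[t,t']$, by Lemma 15 and (4). Hence
$$b_i\Big(\frac{t+t'}2\Big)=\frac{b_i(t)+b_i(t')}2\pm\frac{\Lambda_iU}2 .$$
By convexity, $\Phi_{i,l+1}$ is at most $m$ at the first term. By (5), one of the two signs makes $\Phi_{i,l+2}$ at most $m$ at the midpoint. The old points also satisfy this bound, since $\Phi_{i,l+2}\le\Phi_{i,l+1}$.

After $h$ halvings, $\Phi_{i,h+1}(b_i(t))\le m$ at all multiples of $\sigma_i$. As $b_i$ is linear on $\sigma_i$-intervals, convexity extends the bound to all $t$. ∎

Every directed cycle of $D_i$ contains an edge of $E_i$. By the first property, line 7 therefore fires at most $m\le Q$ cycles per interval, and their times fit inside it. This completes the induction.

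### 4.4 Bounding the error

It remains to bound the terms $\Delta_i$, which come from unfinished handovers. Many classes can have one in progress at the same time. However, they then involve almost disjoint ranges of classes.

**Lemma 17.** *For all $t$, we have $\big\|\sum_i\Delta_i(t)\big\|\le4\mu$.*

*Proof.* Let $I$ be the set of classes $i<L$ that have a firing at a time $u_i$ with $0\le t-u_i<\delta_i/4$. Such a firing is unique, and $\Delta_i(t)=0$ for $i\notin I$.

For $i\in I$, let $k_i$ be the least $k>i$ such that $\delta_k/4\le t-u_i$ or $k=L$. Then $c[t-u_i]$ is a convex combination of $c^{(k_i)}$ and $c^{(k_i-1)}$. By Lemma 14, $\Delta_i(t)$ has norm at most $2$ and is supported on $W_i\cup\dots\cup W_{k_i}$.

Let $i<i'$ both lie in $I$. The time $u_i$ is a multiple of $\delta_{i'}$, while $u_{i'}$ is an odd multiple of $\delta_{i'}/2$. Since $u_i\le t<u_{i'}+\delta_{i'}/4$, this forces $u_i\le u_{i'}-\delta_{i'}/2$. Hence $t-u_i\ge\delta_{i'}/2$, and so $k_i\le i'$.

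It follows that each index lies in at most two of the ranges $[i,k_i]$, $i\in I$. An edge belongs to at most $\mu$ sets $W_j$, so at most $2\mu$ of the vectors $\Delta_i(t)$ are non-zero on it. ∎

**Theorem 3 (restated).** *Let $a\ge0$ be a circulation on a directed graph with $m\ge2$ edges. There are integer circulations $Y(t)$, for real $t\ge0$, that are non-decreasing in $t$, vanish wherever $a$ does, and satisfy $Y(0)=0$ and $\|Y(t)-ta\|=O(\log^2m)$.*

*Proof.* We may assume that $a$ is separated. The output of Algorithm 1 starts at $0$ and changes only by adding directed cycles in the support of $a$. So only the error bound remains.

By definition, $Y=\sum_i(N_i+\Delta_i+\Psi_i)$. Since $Z_{L+1}(t)\in\mathcal C_{L+1}=\{0\}$, line 8 telescopes to $ta=\sum_i(\pi_iZ_i(t)+\Psi_i(t))$. Therefore
$$Y(t)-ta=b_L(t)+\sum_i\big(N_i(t)-\pi_iZ_i(t)-\rho_i(t)\big)+\sum_i\Delta_i(t).\tag{6}$$

For the first term, Lemma 16 and the inequality $\theta\le e^{2\lambda^2}$ give
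$$\lambda\|b_L(t)\|\le\ln(2m)+2\lambda^2(h+1)\mu .$$
Choosing $\lambda^2=\ln(2m)/(2(h+1)\mu)$, we obtain $\|b_L(t)\|\le\sqrt{8(h+1)\mu\ln(2m)}$.

For the second term, let $\bar y_i$ be the linear interpolation of $y_i$. Then $\pi_iZ_i+\rho_i=\Lambda_i\bar y_i$, and $N_i$ is the image under $\Lambda_i$ of the sum of the cycles $\gamma$ fired so far. On a $\sigma_i$-interval, this sum and $\bar y_i$ both lie between the values of $y_i$ at the two ends, which differ by at most $1$. By (3), the $i$-th summand has norm at most $2$. It is supported on $W_i$, so the second term has norm at most $2\mu$.

Lemma 17 bounds the third term. Altogether,
$$\|Y(t)-ta\|\le\sqrt{8(h+1)\mu\ln(2m)}+6\mu=O(\log^2m),$$
because $h=O(\log m)$ and $\mu=O(\log^2m)$. ∎

## 5 Scheduling permutations and paths

A permutation schedule must have line sums exactly $t$ at time $t$. We obtain this by letting one heavy permutation fill the remaining slots.

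**Theorem 2 (restated).** *Every $n\times n$ doubly stochastic matrix $A$, $n\ge2$, has a schedule of lag $O(\log^2 n)$ that uses only positive entries of $A$.*

*Proof.* By Lemma 5, some permutation has coefficient at least $1/n^2$ in a decomposition of $A$. After permuting the columns, we may assume $A_{ii}\ge1/n^2$ for all $i$.

Take vertices $i'$ and $i''$ for $1\le i\le n$. Add an edge $(i',i'')$ of value $1-A_{ii}$ for each $i$, and an edge $(i'',j')$ of value $A_{ij}$ for each $i\ne j$. This is a non-negative circulation on $n^2$ edges. Let $Y$ be given by Theorem 3, with error at most $C=O(\log^2n)$ and $C\ge1$. For integer $t$, define
$$S(t)_{ij}=Y(t)(i'',j')\quad(i\ne j),\qquad S(t)_{ii}=t-Y(t)(i',i'').$$
By conservation, all line sums of $S(t)$ equal $t$. Moreover, $S(0)=0$ and $\|S(t)-tA\|\le C$.

The off-diagonal entries of $S$ are non-decreasing, and they vanish where $A$ does. Let $2^k$ be the least power of two that is at least $2Cn^2$. Over $2^k$ steps, each diagonal entry increases by at least $2^k/n^2-2C\ge0$. So Lemma 8 applies, and gives lag at most $C+k/2=O(\log^2n)$. ∎

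For flows, we obtain a decomposition into paths in which every prefix is accurate.

**Corollary 18.** *Let $X\ge0$ be a flow of value $1$ from the source to the sink of an acyclic graph with $m\ge2$ edges. There is a sequence of directed source-to-sink paths $P_1,P_2,\dots$ with $\|P_1+\dots+P_N-NX\|=O(\log^2m)$ for every $N$.*

*Proof.* Add an edge $f$ of value $1$ from the sink to the source, and let $Y$ be given by Theorem 3, with error $C$. For $t=0,1,\dots$, split $Y(t+1)-Y(t)$ into directed cycles. Each consists of $f$ and a source-to-sink path, and we list these paths in order.

Given $N$, choose $t$ with $Y(t)(f)\le N<Y(t+1)(f)$. Then $N-C-1\le t\le N+C$, and the sum of the first $N$ paths lies between $Y(t)$ and $Y(t+1)$. Since $X\le1$, the error is at most $2C+1$. ∎

## 6 Conclusions

We have shown that the worst-case lag of a permutation schedule is unbounded but polylogarithmic, whatever the entries of the matrix. Parity fixing alone attains the optimal order when the entries are not too small. For arbitrary entries, the number of scales stops mattering once each scale is confined to a forest of low overlap.

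Our general bounds, $\Omega(\log n)$ and $O(\log^2n)$, do not match, and we have not analysed the running time of the construction. Is $\mathsf{lag}(n)=\Theta(\log n)$? Can the $t$-th permutation be computed in time polynomial in $\log t$ and the size of $A$? Does a polylogarithmic bound hold when the rates vary with time but are known in advance? Does Theorem 3 extend to all totally unimodular systems?
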